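\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Alg}{\textup{Root-Desc}}

\title{A short proof for heteroskedastic linear regression\\ at the computational threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{heteroskedastic} linear regression we observe $n$ samples $Y_i=X_i^\top\beta+\eps_i$ in dimension $d$. The errors are symmetric and unimodal, an unknown set of $m$ of them have variance at most $1$, and the others may have any scale. Compton and Schramm recently showed that error $\tilde O(\sqrt d\,(n/m^4)^{1/6})$ is achievable in time $\tilde O(n^2d)$ once $m\gg d^{3/4}n^{1/4}$.

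We give a short, elementary proof of this guarantee by using a simpler estimator: normalized gradient descent on a smoothed $L_{1/2}$ loss. For this loss, each sample's contribution to the variance of the gradient is at most the $2/3$ power of its contribution to the signal, up to a logarithm. One application of Jensen's inequality then replaces the search over scales in the original argument, and a plain net replaces its empirical process theory. The assumptions are unchanged, the logarithmic factors are smaller, and the running time is $\tilde O(nd)$.
\end{abstract}

\section{Introduction}
A data set often mixes a few accurate labels with many poor ones, and does not record which are which. How many accurate labels does linear regression need?

\paragraph{Heteroskedastic linear regression.}
The Subset-of-Signals model of Liang and Yuan \cite{LY20} makes this question precise: $m$ of the $n$ errors have variance at most $1$, and nothing is known about the scales of the rest. Compton and Schramm \cite{CS26} gave a polynomial-time estimator with near-optimal error whenever $m\gg d^{3/4}n^{1/4}$. They also gave statistical query evidence that this threshold is a computational barrier.

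Their estimator, residual-balance descent (RB-Desc), computes a signed statistic of the residuals in each of many windows. It tests each statistic against a data-dependent threshold, and moves along a weighted sum of those that exceed their thresholds. The analysis shows that a poor estimate is exposed either by a narrow window or by the infinite one, depending on how many residuals the narrow window contains. It also needs a variance-sensitive uniform convergence theorem, derived from VC covering bounds, a maximal inequality for non-identically distributed samples, and Adamczak's inequality.

In this paper, we show that one smooth statistic can do the work of all the windows, and that its analysis needs none of these tools.

\subsection{Preliminaries}
We work in the model of \cite{CS26}. The samples are $(X_i,Y_i)\in\R^d\times\R$ with $Y_i=X_i^\top\beta+\eps_i$, and all of the $X_i$ and $\eps_i$ are independent. We write $r_i(b)=Y_i-X_i^\top b$ for the residuals at $b$, and $\norm{\cdot}$ for the Euclidean norm. The $X_i$ are copies of a vector $X$, not necessarily centered, which is \emph{$\kappa$ well-conditioned} and \emph{$K$ sub-Gaussian} for some $K,\kappa\ge1$:
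\[
\kappa^{-1}I\preceq\Sigma:=\E[XX^\top]\preceq\kappa I,
\qquad
\norm{u^\top X}_{\psi_2}\le K\sqrt{u^\top\Sigma u}\quad\text{for all }u\in\R^d.
\]
Sub-Gaussianity is used only through the resulting bound
\begin{equation}\label{eq:A}
\E\big[(u^\top X)^2e^{2|u^\top X|}\big]\le A\qquad\text{for all }\norm u\le1,
\end{equation}
where $A\ge1$ depends only on $K,\kappa$. Constants $c,C>0$, and those hidden by $\lesssim$, also depend only on $K,\kappa$. Running times count arithmetic operations, including square roots.

As in \cite{CS26}, we describe the errors by Khintchine's representation.

\begin{definition}[Symmetric unimodal errors]
An error $\eps$ is \emph{symmetric unimodal} if it has the law of $TU$, where $T\ge0$ and $U\sim\operatorname{Unif}[-1,1]$ are independent. In this case $\operatorname{Var}(\eps)=\E T^2/3$.
\end{definition}

We may therefore take $\eps_i=T_iU_i$ with all $X_i,T_i,U_i$ independent. We also use the standard volume bound for nets.

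\begin{fact}[e.g.\ Sections 4.2 and 4.4 of \cite{Ver18}]\label{fact:net}
For $\tau\in(0,1]$, the unit ball and the unit sphere of $\R^d$ each contain a $\tau$-net of size at most $(1+2/\tau)^d$. If $\mathcal V$ is a $\frac12$-net of the sphere, then $\norm w\le2\max_{v\in\mathcal V}\ip vw$ for all $w\in\R^d$.
\end{fact}

\subsection{Our contributions}

\paragraph{Near-linear-time heteroskedastic linear regression.}
Our estimator, $\Alg$, is a one-line iteration given in Section~\ref{sec:alg}. It is deterministic, and uses only the samples and the parameters $B,K,\kappa$.

\begin{theorem}\label{thm:main}
Let $n\ge d\ge1$, $B\ge1$, $\delta\in(0,1/2]$, and $L=\log(n\log(3B)/\delta)$. Suppose that $\norm\beta\le B$, that $X$ is $\kappa$ well-conditioned and $K$ sub-Gaussian, and that every $\eps_i$ is symmetric unimodal. There is a constant $C_{K,\kappa}$ such that, if $m$ of the errors have variance at most $1$ and
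\begin{equation}\label{eq:threshold}
m\ge C_{K,\kappa}\,L^{3/2}\,d^{3/4}n^{1/4},
\end{equation}
then with probability at least $1-\delta$ the output of $\Alg$ satisfies
\[
\|\widehat\beta-\beta\|\le C_{K,\kappa}\,L\,\sqrt d\left(\frac n{m^4}\right)^{1/6}.
\]
The running time is $O_{K,\kappa}(nd\log(2nB))$.
\end{theorem}

The main heteroskedastic result of Compton and Schramm \cite[Theorem 1.5]{CS26} has the same hypotheses, with $\log^5(ndB/\delta)$ in place of both $L^{3/2}$ and $L$, and with running time $O_{K,\kappa}(n^2d\log^2(ndB/\delta))$. Since $\log 2\le L\le2\log(ndB/\delta)$, Theorem~\ref{thm:main} gives their threshold, error, and running time in full. We obtain these guarantees by replacing their estimator, and make no claim about RB-Desc itself.

Here is the intuition behind the proof. Suppose the current estimate is at distance about $R$ from $\beta$. We measure residuals in units of $R$, and apply a bounded odd score that decays like $|t|^{-1/2}$. A sample whose noise has scale $T\gg1$ in these units contributes about $T^{-3/2}$ to the expected gradient, and about $T^{-1}\log T$ to its variance in any direction. So, ignoring logarithms, its variance is the $2/3$ power of its signal, whatever the value of $T$. If the total signal is $M$, concavity bounds the total variance by $n^{1/3}M^{2/3}$. The gradient is then reliable when
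\[
M\gg\sqrt{d\cdot n^{1/3}M^{2/3}},\qquad\text{that is,}\qquad M\gg d^{3/4}n^{1/4}.
\]
The $m$ good samples alone give $M\gtrsim m\min\{R,1\}^{3/2}$, and solving for $R$ gives the rate in Theorem~\ref{thm:main}. This also explains the choice of loss. A score decaying like $|t|^{-\alpha}$ would replace $2/3$ by $\min\{2\alpha,1\}/(1+\alpha)$, which is largest at $\alpha=1/2$.

\paragraph{Planted linear regression.}
When $m$ of the labels are noiseless, the same iteration converges to $\beta$ at a linear rate (Corollary~\ref{cor:planted}).

\subsection{Related work}

\paragraph{Heteroskedastic estimation.}
Chierichetti, Dasgupta, Kumar, and Lattanzi \cite{CDKL14} studied the estimation of a common mean from samples with unknown, unequal variances. In one dimension, Compton and Valiant \cite{CV24} matched the Subset-of-Signals lower bounds of \cite{LY20} up to logarithms by testing balance at many scales. Han, Shetty, and Shkrob \cite{HSS26} later obtained such rates with an empirical Bayes estimator. For regression, the Huber loss analysis of d'Orsi, Novikov, and Steurer \cite{dNS21} applies when $m\gg\sqrt{nd}$.

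The closest work is \cite{CS26}, which also proves that the rate in Theorem~\ref{thm:main} is optimal up to logarithms. From that paper we take the reduction to uniform errors, and the outline of bounding a population signal, proving concentration, and taking normalized steps of shrinking length. We use none of its lemmas.

\paragraph{Nonconvex losses and decaying step sizes.}
The components of our algorithm are classical. Gradually removing the smoothing from a nonconvex loss is the graduated nonconvexity method of Blake and Zisserman \cite{BZ87}. The losses $(t^2+R^2)^{p/2}$ with decreasing $R$ are used for sparse recovery in \cite{CY08,DDFG10}, and related schemes are analyzed for regression with sparse corruptions in \cite{MGJK19,PKV22}. Normalized steps of geometrically decaying length go back to Shor and Goffin \cite{Gof77}; see \cite{DDMP18} for nonconvex problems. Lemma~\ref{lem:contract} is the usual calculation for such steps. To our knowledge, the new ingredient is the observation that $p=1/2$ balances signal against variance at all noise scales at once (Lemma~\ref{lem:one}).

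\subsection{Discussion}
Compton and Schramm ask whether the dependence on $B$ can be removed. Our threshold and error depend on $B$ only through $\log\log B$, but we do not eliminate it. We have not tried to optimize the dependence on $K,\kappa$. Their results on adaptive regression and their lower bounds are separate theorems, which we do not revisit.

\section{Heteroskedastic linear regression}\label{sec:het}
We use the loss $\rho$ and score $\psi$ given by
\[
\rho(t)=2(1+t^2)^{1/4},\qquad\psi(t)=\rho'(t)=\frac t{(1+t^2)^{3/4}}.
\]
Note that $|\psi|\le1$, and that $\psi'(t)=(1-t^2/2)(1+t^2)^{-7/4}$ gives $|\psi'|\le1$. For a radius $R>0$, define
\[
S_R(b)=\sum_{i=1}^nX_i\,\psi\!\left(\frac{r_i(b)}R\right),
\qquad
M(R)=\sum_{i=1}^n\E\left(1+\frac{T_i^2}{R^2}\right)^{-3/4}.
\]
The vector $S_R(b)$ is the negative gradient of $R\sum_i\rho(r_i(b)/R)$. The number $M(R)\in(0,n]$ is a soft count of the samples with noise scale at most $R$. It is nondecreasing in $R$, and appears only in the analysis. With $A$ as in \eqref{eq:A}, we fix the constants
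\[
c_0=\frac1{32\kappa^2A},\qquad\gamma=\frac{c_0}{5\kappa},\qquad q=\sqrt{1-\gamma^2}.
\]

\subsection{Signal and noise of the gradient}
We begin with the mean and second moment of the score under uniform noise.

\begin{lemma}[One sample]\label{lem:one}
Fix $a\in\R$ and $T\ge0$. Let $U\sim\operatorname{Unif}[-1,1]$, $\mu=(1+T^2)^{-3/4}$, and $f(x)=x^{2/3}\log(e/x)$. Then:
\begin{enumerate}
\item[(i)] $\E\,\psi(a+TU)=a\,g$ for some $g=g(a,T)$ with $\mu(1+|a|)^{-3/2}\le g\le4\mu$;
\item[(ii)] $\E\,\psi(a+TU)^2\le2f(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are immediate for $T=0$. Assume $T>0$ and put $s=\sqrt{1+T^2}$, so that $\mu=s^{-3/2}$.

\textit{Proving (i).} Let $x_\pm=(1+(a\pm T)^2)^{1/4}$. Since $x_+^4-x_-^4=4aT$,
\[
\E\,\psi(a+TU)=\frac{\rho(a+T)-\rho(a-T)}{2T}=\frac{x_+-x_-}T=a\cdot\frac4{(x_++x_-)(x_+^2+x_-^2)}.
\]
The last fraction lies between $x^{-3}$ and $4x^{-3}$, where $x=\max\{x_+,x_-\}$. The claim follows because $x^2=\sqrt{1+(|a|+T)^2}$ lies between $s$ and $s+|a|\le s(1+|a|)$.

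\textit{Proving (ii).} We have $\psi(t)^2\le(1+t^2)^{-1/2}$. This bound is even and decreasing in $|t|$, so its average over an interval of length $2T$ is largest when the interval is centered at $0$. Hence
\[
\E\,\psi(a+TU)^2\le\frac1T\int_0^T\frac{dt}{\sqrt{1+t^2}}=\frac{\log(T+s)}T.
\]
If $T\le1$, this is at most $1\le2/s$. If $T>1$, then $s/2\le T\le s$, so it is at most $2\log(2s)/s$. In both cases it is at most $2\log(es^{3/2})/s=2f(\mu)$.
\end{proof}

For the rest of this subsection, fix $R>0$ and write $b=\beta-Rz$. We abbreviate
\[
F(z)=S_R(\beta-Rz)=\sum_{i=1}^nX_i\,\psi\!\left(X_i^\top z+\frac{T_i}RU_i\right),
\qquad
\mu_i=\left(1+\frac{T_i^2}{R^2}\right)^{-3/4},
\]
and $M=M(R)=\sum_i\E\mu_i$. Each $\mu_i$ is independent of $X_i$. Part (i) shows that the expected gradient has size $O(M)$ and is well aligned with $z$.

\begin{lemma}[Population signal]\label{lem:signal}
If $\frac12\le\norm z\le1$, then $\norm{\E F(z)}\le4\kappa M$ and $\ip z{\E F(z)}\ge2c_0M$.
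\end{lemma}

\begin{proof}
Let $Z=X^\top z$, and apply Lemma~\ref{lem:one}(i) to each summand conditionally on $(X_i,T_i)$. For a unit vector $v$, the upper bound on $g$ gives
\[
\ip v{\E F(z)}\le4M\,\E\big[|v^\top X|\,|Z|\big]\le4\kappa M.
\]
The lower bound on $g$, followed by Cauchy--Schwarz, gives
\[
\ip z{\E F(z)}\ge M\,\E\frac{Z^2}{(1+|Z|)^{3/2}}\ge M\,\frac{(\E Z^2)^2}{\E[Z^2(1+|Z|)^{3/2}]}\ge\frac M{16\kappa^2A}=2c_0M,
\]
where we used $\E Z^2\ge1/(4\kappa)$ and \eqref{eq:A}.
\end{proof}

Part (ii) shows that the fluctuations are smaller than this signal once $M\gg d^{3/4}n^{1/4}$.

\begin{lemma}[Uniform convergence]\label{lem:conc}
There is a constant $C_0\ge2$ such that the following holds. Let $\delta\in(0,1/2]$ and $\ell=\log(n/\delta)$. If $M\ge C_0\ell^{3/2}d^{3/4}n^{1/4}$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:event}
\norm{F(z)-\E F(z)}\le c_0M\qquad\text{for all }\norm z\le1.
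\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is concave on $(0,1]$, as $f''(x)=-\frac19x^{-4/3}(3+2\log(e/x))$. Since $1\le M\le n$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_{i=1}^n\E f(\mu_i)\le nf(M/n)\le n^{1/3}M^{2/3}\log(en)=:V,\qquad\text{and }V\ge M.
\end{equation}

\textit{One point and one direction.} Fix $\norm z\le1$ and a unit vector $v$, and let $\xi_i$ be the $i$th summand of $\ip v{F(z)}$. We have $|\xi_i|\le|v^\top X_i|$. Applying Lemma~\ref{lem:one}(ii) conditionally on $(X_i,T_i)$, and then \eqref{eq:A}, gives $\E[\xi_i^2e^{|\xi_i|}]\le2A\,\E f(\mu_i)$. From $e^x\le1+x+\frac12x^2e^{|x|}$ we deduce
\[
\E e^{\lambda(\xi_i-\E\xi_i)}\le\exp\big(\lambda^2A\,\E f(\mu_i)\big)\qquad\text{for }0\le\lambda\le1.
\]
Take $\theta=c_0M/4$ and $\lambda=\theta/(2AV)\le1$. By \eqref{eq:jensen} and Markov's inequality,
\[
\Pp\big(\ip v{F(z)-\E F(z)}\ge\theta\big)\le e^{-\lambda\theta+\lambda^2AV}
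=\exp\left(-\frac{c_0^2M^{4/3}}{64An^{1/3}\log(en)}\right)\le e^{-cC_0^{4/3}d\ell}.
\]
The last step uses the hypothesis on $M$ and $\log(en)\le2\ell$.

\textit{All points and directions.} Let $z$ range over a $\tau$-net of the unit ball with $\tau=\delta/(3\kappa nd)$, and let $v$ range over a $\frac12$-net of the sphere. By Fact~\ref{fact:net} and $d\le n$, there are at most $(15/\tau)^d\le e^{Cd\ell}$ pairs. For large $C_0$, a union bound shows that with probability at least $1-\delta/2$, every $z$ in the net has $\norm{F(z)-\E F(z)}\le2\theta=c_0M/2$.

Since $|\psi'|\le1$, the map $F$ is $\Lambda$-Lipschitz for $\Lambda=\sum_i\norm{X_i}^2$, and $\E\Lambda\le\kappa nd$. By Markov's inequality, $\Lambda\le2\kappa nd/\delta$ with probability at least $1-\delta/2$. In that case $F-\E F$ is Lipschitz with constant $\Lambda+\E\Lambda\le1/\tau$. Passing from the net to the whole ball therefore adds at most $1$, which is at most $c_0M/2$ for large $C_0$.
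\end{proof}

\subsection{Concluding algorithmic guarantees}\label{sec:alg}

\paragraph{Algorithm description.}
$\Alg$ starts at $b_0=0$, sets $R_t=q^tB$, and iterates
\begin{equation}\label{eq:iter}
b_{t+1}=b_t+\gamma R_t\,\frac{S_{R_t}(b_t)}{\norm{S_{R_t}(b_t)}},
\end{equation}
with the convention $0/0=0$. It returns $\widehat\beta=b_N$ for $N=\lceil2\gamma^{-2}\log(2nB)\rceil$.

\paragraph{Algorithm analysis.}
Whenever the gradient concentrates, one step shrinks the error bound by the factor $q$.

\begin{lemma}[One-step contraction]\label{lem:contract}
Suppose \eqref{eq:event} holds at radius $R=R_t$. If $\norm{b_t-\beta}\le R_t$, then $\norm{b_{t+1}-\beta}\le R_{t+1}$.
\end{lemma}

\begin{proof}
Let $z=(\beta-b_t)/R_t$ and $u=F(z)/\norm{F(z)}$. We must show that $\norm{z-\gamma u}\le q$. If $\norm z\le\frac12$, then $\norm{z-\gamma u}\le\frac12+\gamma\le q$, because $\gamma\le1/5$. Otherwise, Lemma~\ref{lem:signal} and \eqref{eq:event} give $\ip z{F(z)}\ge c_0M$ and $\norm{F(z)}\le5\kappa M$. Thus $\ip zu\ge\gamma$, and
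\[
\norm{z-\gamma u}^2\le1-2\gamma^2+\gamma^2=q^2.\qedhere
\]
\end{proof}

The algorithm need not detect the radius at which concentration fails, because by then the remaining steps are too short to do harm.

\begin{proposition}\label{prop:general}
Let $\norm\beta\le B$, $\delta\in(0,1/2]$, and $N\ge1$. Suppose $R_*>0$ satisfies
\[
M(R_*)\ge M_0:=C_0\log^{3/2}(nN/\delta)\,d^{3/4}n^{1/4}.
\]
Then with probability at least $1-\delta$, the iteration \eqref{eq:iter} has $\norm{b_N-\beta}\le(3/\gamma)\max\{R_*,R_N\}$.
\end{proposition}

\begin{proof}
Let $k$ be the first index with $R_k<R_*$ or $k=N$, so that $R_k\le\max\{R_*,R_N\}$. For each $t<k$ we have $M(R_t)\ge M_0$. Applying Lemma~\ref{lem:conc} with $\delta/N$ at each of these deterministic radii, we find that \eqref{eq:event} holds at all of them with probability at least $1-\delta$. On this event, Lemma~\ref{lem:contract} and induction give $\norm{b_k-\beta}\le R_k$. The later steps have total length at most $\gamma R_k/(1-q)\le2R_k/\gamma$.
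\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Our choice of $N$ gives $R_N\le e^{-\gamma^2N/2}B\le1/n$. Also $N\lesssim n\log(3B)$, so $\log(nN/\delta)\lesssim L$. For large $C_{K,\kappa}$, condition \eqref{eq:threshold} therefore implies $m\ge3M_0$. Set
\[
R_*=2(M_0/m)^{2/3}.
\]
Then $R_*\le1$, and $R_*\ge1/n\ge R_N$ because $M_0\ge1$ and $m\le n$. Each of the $m$ good errors has $\E T_i^2\le3$, so convexity of $x\mapsto(1+x)^{-3/4}$ gives
\[
M(R_*)\ge m\left(1+\frac3{R_*^2}\right)^{-3/4}\ge m\left(\frac{R_*}2\right)^{3/2}=M_0.
\]
By Proposition~\ref{prop:general}, with probability at least $1-\delta$,
\[
\|\widehat\beta-\beta\|\le\frac{3R_*}\gamma\lesssim L\,\sqrt d\left(\frac n{m^4}\right)^{1/6}.
\]
Finally, each of the $N=O_{K,\kappa}(\log(2nB))$ steps takes $O(nd)$ operations.
\end{proof}

\section{Planted linear regression}
In the planted problem of \cite{CS26}, $m$ of the errors are zero and the rest are standard Gaussian. After conditioning on the noiseless set, this is a special case of the following.

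\begin{corollary}\label{cor:planted}
In the setting of Proposition~\ref{prop:general}, suppose that $m\ge M_0$ of the errors are identically zero. Then $\norm{b_N-\beta}\le3q^NB/\gamma$ with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
We have $M(R)\ge m$ for every $R>0$, so we may take $R_*=R_N$.
\end{proof}

\end{document}
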